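\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=20mm, bottom=20mm, left=25mm, right=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{An optimal uniform Dirichlet theorem for subspaces of $\R^n$}
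\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the uniform version of W. M. Schmidt's problem on the approximation of subspaces of $\R^n$ by rational subspaces. Let $d+e\le n$, and let $\psi_j(A,B)$ be the sine of the $j$-th canonical angle between two subspaces $A$ and $B$ of dimensions $d$ and $e$. We look for the best exponent $\nu$ such that, for every $A$ and every $H\ge1$, some rational subspace $B$ of height at most $H$ satisfies $\psi_j(A,B)\ll H^{-\nu}$. We prove that
\[\nu=\frac{\max(d,n-d)}{jn-de}\]
for the last angle in all dimensions, and for an explicit range of intermediate angles. This range contains a positive proportion of all quadruples $(n,d,e,j)$, and every $j>e/2$ once $n$ is large in terms of $d$ and $e$. The estimate is sharp up to a multiplicative constant, and $\nu$ is the uniform exponent of a Baire generic subspace. We also show that the threshold $e/2$ cannot be lowered. In the remaining cases we determine the exponent within a factor $2$, and up to $O(n^{-2})$ when $d$ and $e$ are fixed.
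\end{abstract}

\maketitle

\section{Introduction}

In 1967, W. M. Schmidt \cite{schmidt67} asked for the best exponents in the analogues of Dirichlet's theorem where a subspace of $\R^n$ is approximated by rational subspaces. One may ask for infinitely many good approximations, or for one good approximation below every prescribed height. This paper deals with the second question, the uniform one. We first recall the setting, with the notation of \cite{joseph22}.

Let $\Gr_n(d)$ be the set of $d$-dimensional subspaces of the Euclidean space $\R^n$, and let $\mathfrak R_n(e)\subset\Gr_n(e)$ be the set of \emph{rational} subspaces, that is, those spanned by vectors of $\Q^n$. The \emph{height} $H(B)\ge 1$ of a rational subspace $B$ is the covolume of the lattice $B\cap\Z^n$ in $B$. It is also the norm of a primitive integer vector of Pl\"ucker coordinates of $B$.

Let $A\in\Gr_n(d)$, $B\in\Gr_n(e)$ and $t=\min(d,e)$. There are orthonormal bases $(X_1,\ldots,X_d)$ of $A$ and $(Y_1,\ldots,Y_e)$ of $B$, and uniquely determined \emph{canonical angles} $0\le\theta_1\le\cdots\le\theta_t\le\pi/2$, such that
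\begin{equation}\label{eq:canonical}
X_i\cdot Y_i=\cos\theta_i\quad(i\le t),\qquad X_i\cdot Y_k=0\quad(i\ne k).
\end{equation}
We write $\psi_j(A,B)=\sin\theta_j$. This number vanishes exactly when $\dim(A\cap B)\ge j$, and $A$ is called \emph{$(e,j)$-irrational} if it vanishes for no $B\in\mathfrak R_n(e)$.

Throughout the introduction we assume that $d+e\le n$ and $1\le j\le t$. The \emph{ordinary exponent} $\mu_n(A|e)_j$ is the supremum of the $\beta$ for which $\psi_j(A,B)\le H(B)^{-\beta}$ has infinitely many solutions $B\in\mathfrak R_n(e)$. Its infimum over the $(e,j)$-irrational subspaces $A\in\Gr_n(d)$ is denoted by $\mathring\mu_n(d|e)_j$. For the last angle, Schmidt computed this infimum under a restriction on the dimensions, which N. de Saxc\'e \cite{saxce26} removed.

\begin{theorem}[Saxc\'e, 2026]\label{th:saxce}
One has
\[\mathring\mu_n(d|e)_t=\frac{n}{t(n-d-e+t)}.\]
\end{theorem}

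The metric theory of the last angle is developed in \cite{saxce26} and \cite{pfitscheryu26}. Much less is known about the \emph{intermediate angles} $j<t$. Bounds are given in \cite{schmidt67,moshchevitin20,joseph22,joseph22b}, and the first case was settled by E. Joseph \cite{joseph22}.

\begin{theorem}[Joseph, 2022]
One has $\mathring\mu_4(2|2)_1=3$.
\end{theorem}

We now turn to uniform approximation. For $H\ge1$, let
\[\Psi(A,H)=\min\{\psi_j(A,B):\ B\in\mathfrak R_n(e),\ H(B)\le H\},\]
and define the \emph{uniform exponent} of $A$ and its minimal value by
\[\widehat\mu_n(A|e)_j=\liminf_{H\to+\infty}\frac{-\log\Psi(A,H)}{\log H},\qquad \nu_n(d|e)_j=\inf_{A\in\Gr_n(d)}\widehat\mu_n(A|e)_j.\]
A subspace which is not $(e,j)$-irrational has infinite uniform exponent, so it does not affect the infimum. Note that the angle is not weighted by a power of $H(B)$. This is the normalisation used for lines in the introduction of \cite{guillot24}. For $j=1$, subspaces for which $\Psi(A,H)$ decreases very fast are considered in \cite{chebotarenko23} and \cite[Section 8.3]{kmww24}. We are interested in the rate which is guaranteed for all subspaces.

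\begin{problem}\label{pb:main}
Determine $\nu_n(d|e)_j$, and the order of magnitude of $\sup_A\Psi(A,H)$.
\end{problem}

Rounding the coordinates of $j$ orthogonal vectors of $A$ gives $\nu_n(d|e)_j\ge1/j$, while a volume computation suggests the value $n/(j(n-d-e+j))$. To our knowledge, Problem \ref{pb:main} had not been solved for any intermediate angle. Our main result solves it in a large range, and the answer is given by a third formula.

\begin{theorem}\label{th:main}
Assume that one of the following conditions holds:
\begin{enumerate}
\item[(i)] $j=t$;
\item[(ii)] $2d\le n$ and $j\ge en/(2n-d)$;
\item[(iii)] $2d\ge n$ and $j\ge d(d+e)/(n+d)$.
\end{enumerate}
Then $jn>de$ and
\[\nu_n(d|e)_j=\frac{\max(d,n-d)}{jn-de}.\]
More precisely, if $\nu$ denotes this number, there are constants $C_1,C_2>0$ depending only on $n$ such that
\[\forall H\ge1,\qquad C_1H^{-\nu}\le\sup_{A\in\Gr_n(d)}\Psi(A,H)\le C_2H^{-\nu},\]
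and $\widehat\mu_n(A|e)_j=\nu$ for all $A$ in a dense $G_\delta$ subset of $\Gr_n(d)$.
\end{theorem}

Conditions (ii) and (iii) are homogeneous in $(n,d,e,j)$ and describe cones with non-empty interior, so they hold for a positive proportion of all quadruples. Two special cases are worth stating.

\begin{corollary}\label{cor:main}
If $2j>e$ and $n\ge\max(2d,jd/(2j-e))$, then
\[\nu_n(d|e)_j=\frac{n-d}{jn-de}.\]
If $2d/3\le j\le d$, then
\[\nu_{2d}(d|d)_j=\frac1{2j-d}.\]
\end{corollary}

For instance, $\nu_n(3|3)_2=(n-3)/(2n-9)$ for all $n\ge6$. The next theorem treats the lower half of the angles.

\begin{theorem}\label{th:low}
If $2j\le e$ and $n>2d+e-2j$, then
\[\frac{n(n-2j)}{j(n-d)(n-e)}\le\nu_n(d|e)_j\le\frac{n-d}{j(n-2d-e+2j)}.\]
\end{theorem}

Expanding these expressions in powers of $1/n$ gives a result for every angle.

\begin{corollary}\label{cor:asymptotic}
For fixed $d,e,j$ and $n\to+\infty$, one has
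\[\nu_n(d|e)_j=\frac1j\left(1+\frac\sigma n\right)+O(n^{-2}),\qquad
\sigma=\begin{cases}d(e-j)/j&\text{if }2j\ge e,\\ d+e-2j&\text{if }2j\le e.\end{cases}\]
\end{corollary}

The two expressions for $\sigma$ differ by $(d-j)(e-2j)/j$. Hence the formula of Theorem \ref{th:main} is false for large $n$ whenever $j<d$ and $2j<e$, and the threshold $e/2$ in Corollary \ref{cor:main} cannot be lowered. For comparison, Theorem \ref{th:saxce} and the going-up inequality \cite[Proposition 1.1]{joseph22} give
\[\mathring\mu_n(d|e)_j\ge\frac{n(n-j)}{j(n-d)(n-e)}=\frac1j\left(1+\frac{d+e-j}n\right)+O(n^{-2}).\]
Since $\sigma<d+e-j$, the uniform and the ordinary problems have different answers for every angle when $n$ is large.

Without any hypothesis on the dimensions, we obtain $\nu_n(d|e)_j$ within a factor $2$.

\begin{theorem}\label{th:general}
One always has
\[\frac{\max(d,n-d)}{j(n-d-e+j)}\le\nu_n(d|e)_j\le\frac n{j(n-d-e+j)}.\]
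Moreover, $\nu_n(d|e)_j\le\max(d,n-d)/(jn-de)$ whenever $jn>de$, and $\nu_n(d|n-d)_1\le n-1$.
\end{theorem}

We stress that these results concern uniform approximation. They do not determine the ordinary exponent $\mathring\mu_n(d|e)_j$ in any new case.

In Section \ref{sec:reduction} we reformulate Problem \ref{pb:main} and deduce the three theorems from two propositions. The first one, proved in Section \ref{sec:construction}, constructs rational approximations to an arbitrary subspace. The second one, proved in Section \ref{sec:obstruction}, constructs subspaces which are hard to approximate at a given scale. Section \ref{sec:comments} contains some comments on the method and on the cases left open.

\section{Reduction to two estimates on heights}\label{sec:reduction}

From now on we use the parameters
\[a=j,\qquad b=d-j,\qquad c=e-j,\qquad f=n-d-e+j,\]
and we call $(a,b,c,f)$ the \emph{type} of the problem. Thus
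\begin{equation}\label{eq:type}
d=a+b,\qquad e=a+c,\qquad n-d=c+f,\qquad jn-de=af-bc=a(n-d)-cd.
\end{equation}
In order to use duality, we drop the assumption $d+e\le n$ and only require $a,f\ge1$ and $b,c\ge0$. The constants implied by $\ll$, $\gg$ and $\asymp$ depend only on $n$, unless a subscript indicates otherwise.

For $Q\ge1$, the height needed in the worst case to reach the precision $1/Q$ is
\[\Gamma(Q)=\sup_{A\in\Gr_n(d)}\ \min\{H(B):\ B\in\mathfrak R_n(e),\ \psi_a(A,B)\le1/Q\}.\]
This function is non-decreasing and at least $1$. In particular, an estimate $\Gamma(Q)\ll Q^\kappa$ or $\Gamma(Q)\gg Q^\kappa$ is not affected when the precision $1/Q$ is multiplied by a constant. All our results follow from the next two propositions.

\begin{proposition}\label{prop:upper}
The following estimates hold for $Q\ge1$.
\begin{enumerate}
\item For every type, $\Gamma(Q)\ll Q^{af/d}$.
\item If $a(n-d)\ge cn$, then $\Gamma(Q)\ll Q^{(af-bc)/(n-d)}$.
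\item If $c\ge a$, then $\Gamma(Q)\ll Q^{a(n-d)(n-e)/(n(n-2a))}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:lower}
The following estimates hold for $Q\ge1$.
\begin{enumerate}
\item For every type, $\Gamma(Q)\gg Q^{af/n}$.
\item If $2d\le n$, then $\Gamma(Q)\gg Q^{(af-b\min(a,c))/(n-d)}$.
\item If $a=f=1$, then $\Gamma(Q)\gg Q^{1/(n-1)}$.
\end{enumerate}
\end{proposition}

Before deducing the theorems, we record some properties of the angles. With the bases \eqref{eq:canonical}, the projections of $X_1,\ldots,X_d$ on $B^\perp$ are pairwise orthogonal, with norms $\sin\theta_1,\ldots,\sin\theta_t,1,\ldots,1$. So $\psi_k(A,B)$ is the $k$-th smallest of the $d$ singular values of the orthogonal projection $A\to B^\perp$. The min-max principle gives
\begin{equation}\label{eq:minmax}
\psi_k(A,B)=\min_{\substack{A'\subset A\\ \dim A'=k}}\ \max_{x\in A'\setminus\{0\}}\frac{\dist(x,B)}{\norm x}.
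\end{equation}
As $\psi_k$ is symmetric, the roles of $A$ and $B$ may be exchanged in this formula. It shows that $\psi_k(A,B)$ does not increase when $B$ is enlarged, and that for $\gamma\in\GL_n(\R)$,
\begin{equation}\label{eq:distortion}
\psi_k(\gamma A,\gamma B)\le\norm\gamma\,\Vert\gamma^{-1}\Vert\,\psi_k(A,B).
\end{equation}

\begin{lemma}\label{lem:duality}
The types $(a,b,c,f)$ and $(f,c,b,a)$ have the same function $\Gamma$.
\end{lemma}

\begin{proof}
Since $\dim A=a+b$, the number $\psi_a(A,B)$ is the $(b+1)$-th largest singular value of the projection $A\to B^\perp$. The adjoint of this map is the projection $B^\perp\to A$. Since $\dim B^\perp=f+b$, its $(b+1)$-th largest singular value is $\psi_f(B^\perp,A^\perp)$. Hence $\psi_a(A,B)=\psi_f(A^\perp,B^\perp)$. It remains to note that $\dim A^\perp=f+c$, and that $H(B^\perp)=H(B)$ by \cite[p.~433]{schmidt67}.
\end{proof}

\begin{lemma}\label{lem:dictionary}
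Let $\kappa>0$.
\begin{enumerate}
\item If $\Gamma(Q)\ll Q^\kappa$, then $\sup_A\Psi(A,H)\ll H^{-1/\kappa}$ for $H\ge1$, and $\widehat\mu_n(A|e)_j\ge1/\kappa$ for all $A$.
\item If $\Gamma(Q)\gg Q^\kappa$, then $\sup_A\Psi(A,H)\gg H^{-1/\kappa}$ for $H\ge1$, and $\widehat\mu_n(A|e)_j\le1/\kappa$ for all $A$ in a dense $G_\delta$ subset of $\Gr_n(d)$.
\end{enumerate}
Here the implied constants may also depend on $\kappa$.
\end{lemma}

\begin{proof}
Assume that $\Gamma(Q)\le CQ^\kappa$. For $H\ge C$, the choice $Q=(H/C)^{1/\kappa}$ gives $\Psi(A,H)\le1/Q$ for all $A$. For $H<C$ we use $\Psi\le1$. This proves (1).

Under the assumption of (2), for every $H\ge1$ there is $Q\ll H^{1/\kappa}$ with $\Gamma(Q)>H$. So there is a subspace $A_H$ with $\Psi(A_H,H)>1/Q\gg H^{-1/\kappa}$. For an integer $N\ge1$, let
\[\Omega_N=\{A\in\Gr_n(d):\ \Psi(A,H)>H^{-1/\kappa-1/N}\text{ for some }H>N\}.\]
This set is open, because $\Psi(\cdot,H)$ is the minimum of finitely many continuous functions. Let us show that it is dense. By compactness, $A_H$ converges to some $A_\infty$ along a sequence $H\to+\infty$. Let $O$ be a non-empty open subset of $\Gr_n(d)$. Since $\GL_n(\Q)$ is dense in $\GL_n(\R)$, there is $\gamma\in\GL_n(\Q)$ with $\gamma A_\infty\in O$. There is a constant $C_\gamma$ such that $H(\gamma^{-1}B)\le C_\gamma H(B)$ for all $B\in\mathfrak R_n(e)$. Together with \eqref{eq:distortion}, this gives
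\[\Psi(\gamma A_H,H/C_\gamma)\gg_\gamma\Psi(A_H,H)\gg H^{-1/\kappa}\qquad(H\ge C_\gamma).\]
Hence $\gamma A_H\in O\cap\Omega_N$ for all large $H$ in the sequence. By Baire's theorem, $\bigcap_N\Omega_N$ is a dense $G_\delta$ set, and its elements have uniform exponent at most $1/\kappa$.
\end{proof}

We can now derive the results of the introduction.

\begin{proof}[Proof of Theorem \ref{th:general}]
Duality exchanges $d$ and $n-d$, and preserves $af$ and $bc$. Applying Proposition \ref{prop:upper}(1) to the type and to its dual, we get
\begin{equation}\label{eq:generalupper}
\Gamma(Q)\ll Q^{af/\max(d,n-d)}.
\end{equation}
One of these two types satisfies $2d\le n$. Applying Proposition \ref{prop:lower}(2) to it, and using $\min(a,c)\le c$, we get
\begin{equation}\label{eq:generallower}
\Gamma(Q)\gg Q^{(af-bc)/\max(d,n-d)}.
\end{equation}
The theorem follows from these two estimates, Proposition \ref{prop:lower}(1) and (3), and Lemma \ref{lem:dictionary}.
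\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:generallower} and Lemma \ref{lem:dictionary}, it is enough to show that $af>bc$ and that
\[\Gamma(Q)\ll Q^{(af-bc)/\max(d,n-d)}.\]
Condition (i) means that $bc=0$, and then this is \eqref{eq:generalupper}. Condition (ii) means that $2d\le n$ and $a(n-d)\ge cn$. The estimate is then Proposition \ref{prop:upper}(2), and $af-bc=a(n-d)-cd$ is positive because $a(n-d)>0$ and $d<n$. Condition (iii) means that $2(n-d)\le n$ and $fd\ge bn$, which is condition (ii) for the dual type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
The assumptions give $c\ge a$, $2d\le n$ and $f-b=n-2d-e+2j>0$. We apply Propositions \ref{prop:upper}(3) and \ref{prop:lower}(2), and then Lemma \ref{lem:dictionary}.
\end{proof}

\section{Approximation of an arbitrary subspace}\label{sec:construction}

This section is devoted to Proposition \ref{prop:upper}. If $g$ is an invertible linear map and $(y_1,\ldots,y_p)$ is a basis of the lattice of integer points of a rational subspace $P$, we write
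\[H_g(P)=\norm{gy_1\wedge\cdots\wedge gy_p},\]
with the convention $H_g(\{0\})=H(\{0\})=1$.

Fix $A\in\Gr_n(d)$ and $Q\ge1$. Let $g$ be the linear map which is the identity on $A$ and the multiplication by $Q$ on $A^\perp$. As in \cite{saxce26}, we look for approximations to $A$ among the short vectors of the lattice $g\Z^n$. The difficulty is that $gx$ may be short merely because $x$ is short, without the direction of $x$ being within $1/Q$ of $A$. Since $Q$ is prescribed, we cannot avoid this by passing to a more favourable scale. The crucial lemma says that each such defective direction can be corrected by adding one dimension, at no extra cost in height.

\begin{lemma}\label{lem:correction}
Let $P\in\mathfrak R_n(a)$ and $0\le r\le a$. Assume that $\psi_i(A,P)\ll1/Q$ for $1\le i\le a-r$. Then there is a rational subspace $B\supset P$ such that
\[\dim B\le a+r,\qquad H(B)\ll H_g(P),\qquad\psi_a(A,B)\ll1/Q.\]
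\end{lemma}

It will be combined with two consequences of Minkowski's second theorem. Let $\lambda_1\le\cdots\le\lambda_n$ be the successive minima of $g\Z^n$, and let $x_1,\ldots,x_n\in\Z^n$ be linearly independent vectors with $\norm{gx_i}=\lambda_i$. Since $\norm x\le\norm{gx}\le Q\norm x$ for all $x$ and $\det g=Q^{n-d}$, one has
\begin{equation}\label{eq:minima}
1\le\lambda_i\le Q,\qquad\lambda_1\cdots\lambda_n\asymp Q^{n-d}.
\end{equation}

\begin{lemma}\label{lem:good}
There is a set $S\subset\{1,\ldots,n\}$ with $d$ elements such that $\dist(x,A)\ll\norm x/Q$ for all $x\in\Span(x_i:i\in S)$.
\end{lemma}

The second one is the height estimate in Schmidt's going-up theorem \cite[Theorem 9]{schmidt67}.

\begin{lemma}\label{lem:goingup}
Let $p\le q<n$ and $P\in\mathfrak R_n(p)$. There is $B\in\mathfrak R_n(q)$ containing $P$ such that $H(B)\ll H(P)^{(n-q)/(n-p)}$. In particular, $H(B)\ll H(P)$.
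\end{lemma}

We first explain how the proposition follows from these lemmas.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $0\le r\le\min(a,c)$. Take a set $I\subset S$ with $a-r$ elements and a set $J\subset\{1,\ldots,n\}\setminus I$ with $r$ elements, and let $P=\Span(x_i:i\in I\cup J)$. Hadamard's inequality gives $H_g(P)\le\prod_{i\in I\cup J}\lambda_i$. By Lemma \ref{lem:good} and \eqref{eq:minmax}, one has $\psi_i(A,P)\ll1/Q$ for $i\le a-r$. Lemma \ref{lem:correction}, followed if necessary by Lemma \ref{lem:goingup}, therefore provides
\begin{equation}\label{eq:basic}
B\in\mathfrak R_n(a+r)\quad\text{with}\quad\psi_a(A,B)\ll\frac1Q\quad\text{and}\quad H(B)\ll\prod_{i\in I\cup J}\lambda_i.
\end{equation}
Let $\alpha$ be the geometric mean of the $\lambda_i$ for $i\in S$, and $\beta$ their geometric mean for $i\notin S$. By \eqref{eq:minima},
\begin{equation}\label{eq:means}
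1\le\alpha\le Q,\qquad\beta\ge1,\qquad\beta\asymp Q\alpha^{-d/(n-d)}.
\end{equation}

We begin with (2). Its hypothesis implies $c\le a$, so we may take $r=c$, and then $a+r=e$. Let $I$ consist of the $a-c$ smallest elements of $S$, and $J$ of the $c$ smallest elements of its complement. This is possible because $a\le d$ and $c\le n-d$. By \eqref{eq:basic} and \eqref{eq:means},
\begin{equation}\label{eq:balance}
H(B)\ll\alpha^{a-c}\beta^c\asymp Q^c\alpha^{a-cn/(n-d)}.
\end{equation}
By hypothesis the exponent of $\alpha$ is non-negative. Since $\alpha\le Q$, we obtain $H(B)\ll Q^{a-cd/(n-d)}$, which is (2) in view of \eqref{eq:type}.

For (3), take $r=a$, $I=\emptyset$ and $J=\{1,\ldots,a\}$. By \eqref{eq:minima}, the subspace $B\in\mathfrak R_n(2a)$ given by \eqref{eq:basic} has height $\ll\lambda_1\cdots\lambda_a\ll Q^{a(n-d)/n}$. We conclude by applying Lemma \ref{lem:goingup} with $p=2a$ and $q=e$.

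For (1), assume first that $c=0$, so that $e=a$ and $f=n-d$. Take $r=0$, and let $I$ consist of the $a$ smallest elements of $S$. By \eqref{eq:means} one has $\alpha\ll Q^{(n-d)/d}$, hence $H(B)\ll\alpha^a\ll Q^{af/d}$. In general, since $n-c\ge d$, there is a projection $\pi\colon\R^n\to\R^{n-c}$ which forgets $c$ coordinates and is injective on $A$. The case of the type $(a,b,0,f)$ gives $B'\in\mathfrak R_{n-c}(a)$ with $\psi_a(\pi A,B')\ll1/Q$ and $H(B')\ll Q^{af/d}$. The subspace $B=\pi^{-1}(B')\in\mathfrak R_n(e)$ has the same height as $B'$. Moreover $\dist(x,B)=\dist(\pi x,B')$ and $\norm{\pi x}\le\norm x$ for all $x$, so \eqref{eq:minmax} gives $\psi_a(A,B)\le\psi_a(\pi A,B')$.
\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{lem:correction}]
Let $(X_1,\ldots,X_d)$ and $(Y_1,\ldots,Y_a)$ be bases of $A$ and $P$ as in \eqref{eq:canonical}, and write $\psi_i=\psi_i(A,P)=\sin\theta_i$. The projections of the $Y_i$ on $A$ are pairwise orthogonal, and so are their projections on $A^\perp$. Hence the vectors $gY_i$ are pairwise orthogonal, and
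\begin{equation}\label{eq:twisted}
H_g(P)=H(P)\prod_{i=1}^a\left(\cos^2\theta_i+Q^2\sin^2\theta_i\right)^{1/2}\ge H(P)\prod_{i=1}^a\max(1,Q\psi_i).
\end{equation}
The vector $Z_i=X_i-(\cos\theta_i)Y_i$ has norm $\psi_i$. For $a-r<i\le a$, choose $z_i\in\Z^n$ with $\norm{z_i-QZ_i}\le\sqrt n$, so that $\norm{z_i}\ll\max(1,Q\psi_i)$. Let
\[B=P+\Span(z_{a-r+1},\ldots,z_a).\]
A basis of $P\cap\Z^n$, together with some of the $z_i$, spans a sublattice of finite index of $B\cap\Z^n$. So Hadamard's inequality and \eqref{eq:twisted} give
\[H(B)\le H(P)\prod_{i=a-r+1}^a\max(1,\norm{z_i})\ll H_g(P).\]
For $i\le a-r$, one has $\dist(X_i,B)\le\psi_i\ll1/Q$. For $a-r<i\le a$, the vector $(\cos\theta_i)Y_i+z_i/Q$ belongs to $B$ and lies within $\sqrt n/Q$ of $X_i$. As $X_1,\ldots,X_a$ are orthonormal, it follows that $\dist(x,B)\ll\norm x/Q$ on their span, and \eqref{eq:minmax} gives $\psi_a(A,B)\ll1/Q$.
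\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:good}]
The unit vectors $u_i=gx_i/\lambda_i$ satisfy
\[\abs{\det(u_1,\ldots,u_n)}\ge Q^{n-d}/(\lambda_1\cdots\lambda_n)\gg1.\]
Let $\pi_A$ be the orthogonal projection on $A$. Write this determinant in an orthonormal basis adapted to $A\oplus A^\perp$, and expand it along the $d$ rows corresponding to $A$. All minors are at most $1$ in absolute value, so there is a set $S$ with $d$ elements such that $\Vert\bigwedge_{i\in S}\pi_Au_i\Vert\gg1$. The restriction of $\pi_A$ to $\Span(u_i:i\in S)$ thus has singular values at most $1$ whose product is $\gg1$. Each of them is therefore $\gg1$. For $x\in\Span(x_i:i\in S)$, we get
\[Q\dist(x,A)\le\norm{gx}\ll\norm{\pi_Agx}=\norm{\pi_Ax}\le\norm x.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:goingup}]
The orthogonal projection of $\Z^n$ on $P^\perp$ is a lattice of rank $n-p$ and covolume $1/H(P)$. By Minkowski's second theorem, it contains $q-p$ independent vectors whose norms have product $\ll H(P)^{-(q-p)/(n-p)}$. We take for $B$ the span of $P$ and of these vectors.
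\end{proof}

\section{Subspaces which are hard to approximate at a given scale}\label{sec:obstruction}

We now prove Proposition \ref{prop:lower}. Its main part is (2). The idea is to start from a well chosen algebraic subspace inside a coordinate subspace $U$ of codimension $d$, and to tilt it out of $U$ by angles of size $1/Q$. The tilt limits the dimension of $B\cap U$ for every good approximation $B$, and a norm computation bounds the height of $B\cap U$ from below.

For each $m\le n$, fix a totally real cyclic extension $K/\Q$ of degree $m$. One may take the subfield of degree $m$ of the $q$-th cyclotomic field, where $q\equiv1\pmod{2m}$ is prime. Let $\tau$ generate its Galois group, and let $(\omega_1,\ldots,\omega_m)$ be a basis of its ring of integers. The linear forms
\[\ell_i(x)=\sum_{k=1}^m\tau^i(\omega_k)x_k\qquad(i\in\Z/m\Z)\]
on $\R^m$ are linearly independent. For $d\le m$ and $Q\ge1$, define $G\in\GL_m(\R)$ by
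\[Gx=\bigl(\ell_1(x),\ldots,\ell_d(x),\,Q\ell_{d+1}(x),\ldots,Q\ell_m(x)\bigr).\]
For $0\le p\le m$, let $s_i(p)$ be the number of elements common to the subsets $\{1,\ldots,d\}$ and $\{i+1,\ldots,i+p\}$ of $\Z/m\Z$, and put
\[\Sigma(p)=\sum_{i\in\Z/m\Z}\max\bigl(0,a-s_i(p)\bigr).\]
The arithmetic input is the following lemma.

\begin{lemma}\label{lem:norm}
For every $P\in\mathfrak R_m(p)$, one has
\[\max\bigl(H(P),\,Q^{a-p}H_G(P)\bigr)\gg Q^{\Sigma(p)/m}.\]
\end{lemma}

The exponent is estimated by a counting argument.

\begin{lemma}\label{lem:arcs}
The function $\Sigma$ is non-increasing, and $\Sigma(p)\ge am-pd$. If $p\ge a$, then $\Sigma(p)\ge a(m-d-p+a)$.
\end{lemma}

We postpone the proofs of these lemmas to the end of the section.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Both (1) and (2) use the following observation.

\begin{claim}\label{claim:twist}
Let $A\in\Gr_n(d)$, and let $g\in\GL_n(\R)$ satisfy $\norm g\ll Q$ and $\norm{gz}\ll\norm z$ for $z\in A$. If $B\in\mathfrak R_n(e)$ and $\psi_a(A,B)\le1/Q$, then $H_g(B)\ll Q^cH(B)$.
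\end{claim}

\begin{proof}
One has $\norm{gz}\ll\norm z+Q\dist(z,A)$ for all $z\in\R^n$. So the orthonormal basis $(Y_1,\ldots,Y_e)$ of $B$ in \eqref{eq:canonical} satisfies $\norm{gY_i}\ll1$ for $i\le a$, and $\norm{gY_i}\ll Q$ for the $c$ other indices. The claim follows from Hadamard's inequality.
\end{proof}

For (1), take $m=n$ and $A=\{x\in\R^n:\ell_{d+1}(x)=\cdots=\ell_n(x)=0\}$. If $B\in\mathfrak R_n(e)$ and $\psi_a(A,B)\le1/Q$, then Claim \ref{claim:twist} gives $Q^{a-e}H_G(B)\ll H(B)$. Lemmas \ref{lem:norm} and \ref{lem:arcs}, with $P=B$, yield $H(B)\gg Q^{af/n}$.

\medskip

For (2), take $m=n-d\ge d$. Write $\R^n=\R^m\times\R^d$, and identify $\R^m$ with $U=\R^m\times\{0\}$. Consider the $d$-dimensional subspace
\[A=\bigl\{(x,y):\ \ell_{d+1}(x)=\cdots=\ell_m(x)=0,\quad y_i=\ell_i(x)/Q\ \text{ for }1\le i\le d\bigr\}\]
and the map $g(x,y)=(Gx,Qy)$. They satisfy the assumptions of Claim \ref{claim:twist}. Since the $\ell_i$ are independent, there is $\eta\in(0,1]$, depending only on $n$, such that
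\begin{equation}\label{eq:tilt}
\forall z\in A,\qquad\dist(z,U)\ge\eta\norm z/Q.
\end{equation}
In other words, $\psi_1(A,U)\ge\eta/Q$.

Let $B\in\mathfrak R_n(e)$ be such that $\psi_a(A,B)\le\eta/(2Q)$. By \eqref{eq:minmax}, $B$ has a subspace $B'$ of dimension $a$ on which $\dist(z,A)\le\eta\norm z/(2Q)$. By \eqref{eq:tilt} and the symmetry of $\psi_1$, one has $B'\cap U=\{0\}$. Therefore the rational subspace $P=B\cap U$ has dimension
\[p\le e-a=c.\]
The map $(x,y)\mapsto y$ sends $B\cap\Z^n$ onto a sublattice of $\Z^d$ of rank $e-p$, whose covolume is at least $1$. The kernel of its restriction to $B\cap\Z^n$ is $P\cap\Z^n$. Now $H(B)$ is the product of $H(P)$ and of the covolume of the orthogonal projection of $B\cap\Z^n$ on $P^\perp$. Projecting further on $U^\perp\subset P^\perp$ does not increase this covolume. Hence $H(B)\ge H(P)$. The same argument applies to the lattice $g(B\cap\Z^n)$, whose projection on $U^\perp$ lies in $Q\Z^d$, and gives
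\[H_g(B)\ge Q^{e-p}H_G(P).\]
With Claim \ref{claim:twist} and $e-c=a$, we obtain
\[H(B)\gg\max\bigl(H(P),\,Q^{a-p}H_G(P)\bigr).\]
Since $p\le c\le m$, Lemmas \ref{lem:norm} and \ref{lem:arcs} show that $H(B)\gg Q^{\Sigma(c)/m}$. Finally, Lemma \ref{lem:arcs} and \eqref{eq:type} give $\Sigma(c)\ge am-cd=af-bc$ in all cases, and $\Sigma(c)\ge a(m-d-c+a)=af-ab$ if $c\ge a$. This proves (2).

\medskip

For (3), we have $d+e=n$. Fix $A_1\in\Gr_n(d)$ which meets every coordinate subspace of dimension $e$ trivially. Let $H\ge1$ and $M=CH$, where $C\ge1$ is a large constant, and put
\[g=\mathrm{diag}(1,M,\ldots,M^{n-1}),\qquad A=g^{-1}A_1.\]
Let $B\in\mathfrak R_n(e)$ have height at most $H$, and let $(\xi_J)$ be its primitive integer Pl\"ucker coordinates. Choose a basis of $B$ in echelon form, so that the last non-zero coordinates of its vectors occupy distinct positions. Let $I$ be the set of these positions. Then $\abs{\xi_I}\ge1$, and every $J\ne I$ with $\xi_J\ne0$ has a smaller sum of elements than $I$. Consequently each Pl\"ucker coordinate of $gB$ of index $J\ne I$ is at most $H/M=1/C$ times the one of index $I$, in absolute value. If $C$ is large enough, $gB$ is thus so close to a coordinate subspace that $\psi_1(A_1,gB)\gg1$. By \eqref{eq:distortion},
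\[\psi_1(A,B)\ge M^{-(n-1)}\psi_1(A_1,gB)\gg H^{-(n-1)}.\]
So $\Gamma(C'H^{n-1})>H$ for some constant $C'$ and all $H\ge1$, which proves (3).
\end{proof}

The determinants in the next proof are the Moore determinants of a cyclic extension. Their non-vanishing is classical, and is for instance the basis of Gabidulin codes in characteristic zero \cite{alr13}. We recall the short argument.

\begin{proof}[Proof of Lemma \ref{lem:norm}]
If $p=0$, both sides are equal to $Q^a$. Let $p\ge1$, let $(y_1,\ldots,y_p)$ be a basis of $P\cap\Z^m$, and put
\[\delta_i=\det\bigl(\ell_{i+u}(y_v)\bigr)_{1\le u,v\le p}\qquad(i\in\Z/m\Z).\]
Then $\delta_0$ is an algebraic integer of $K$, and $\delta_i=\tau^i(\delta_0)$.

Let us check that $\delta_0\ne0$. The rows $R_u=(\ell_u(y_1),\ldots,\ell_u(y_p))\in K^p$ satisfy $\tau(R_u)=R_{u+1}$, and they span $K^p$ because the forms $\ell_u$ are independent. If $\delta_0=0$, then for some $k<p$ the row $R_{k+1}$ belongs to $W=\Span_K(R_1,\ldots,R_k)$. The space $W$ is then stable under $\tau$, so it contains all the rows. This contradicts $\dim W<p$. Taking the norm of $\delta_0$, we conclude that
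\begin{equation}\label{eq:product}
\prod_{i\in\Z/m\Z}\abs{\delta_i}\ge1.
\end{equation}

Up to sign, $Q^{p-s_i(p)}\delta_i$ is a coordinate of $Gy_1\wedge\cdots\wedge Gy_p$. Hence
\[Q^{a-p}H_G(P)\ge Q^{a-s_i(p)}\abs{\delta_i}.\]
Also $H(P)\gg\abs{\delta_i}$, since $\delta_i$ is a fixed linear form in the Pl\"ucker coordinates of $P$. Therefore, for every $i$,
\[\max\bigl(H(P),\,Q^{a-p}H_G(P)\bigr)\gg Q^{\max(0,a-s_i(p))}\abs{\delta_i}.\]
It remains to multiply these $m$ inequalities and to use \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:arcs}]
Each $s_i(p)$ is non-decreasing in $p$, and $\sum_is_i(p)=pd$. This gives the first two assertions.

Assume now that $p\ge a$, and put $w=d+p-m$. We must show that $\Sigma(p)\ge a(a-w)$, so we may assume that $w<a$. One has
\[\Sigma(p)=\sum_{k=0}^{a-1}\#\{i\in\Z/m\Z:\ s_i(p)\le k\}.\]
Let $\max(0,w)\le k\le a-1$, so that $1\le p-k\le\min(p,m-d)$. The number of intervals of $p$ consecutive integers having at least $p-k$ elements in $\{d+1,\ldots,m\}$ is
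\[(m-d)+p-2(p-k)+1=2k+1-w.\]
These intervals are consecutive translates of each other. There are at most $m$ of them, because $2k+1<2a\le d+p$. They therefore give distinct classes $i$ modulo $m$, each with $s_i(p)\le k$. If $w>0$, then $\sum_{k=0}^{w-1}(2k+1-w)=0$. In all cases we get
\[\Sigma(p)\ge\sum_{k=\max(0,w)}^{a-1}(2k+1-w)=\sum_{k=0}^{a-1}(2k+1-w)=a(a-w).\qedhere\]
\end{proof}

\section{Some comments on the method}\label{sec:comments}

When $2d\le n$, the reciprocal of the exponent in Theorem \ref{th:main} can be written as
\[\frac1\nu=j-(e-j)\frac d{n-d}.\]
Under condition (ii), the two halves of the proof explain the two terms. In the worst case, a direction of $A$ approximated by a single integer vector contributes a factor $Q$ to the height. The going-up theorem uses the $e-j$ spare dimensions of $B$ to lower the height of an approximation which has already been found. Lemma \ref{lem:correction} uses them differently: each of them allows one direction of $A$ to be approximated by a pair of integer vectors, which saves a factor $Q^{d/(n-d)}$. For the tilted subspace of Section \ref{sec:obstruction} no larger saving is possible, because at most $e-j$ dimensions of $B$ can lie in $U$.

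Condition (ii) enters only through the sign of the exponent of $\alpha$ in \eqref{eq:balance}. When that exponent is negative, our estimate is no longer worst at $\alpha=Q$, and it stops matching the tilted example. For fixed $d$ and $e$ and large $n$, Corollaries \ref{cor:main} and \ref{cor:asymptotic} decide whether the formula of Theorem \ref{th:main} holds for every intermediate angle except $j=e/2$. For this angle the formula is correct up to $O(n^{-2})$, and we do not know whether it is exact. The first instance is the first angle between planes, for which Theorem \ref{th:low} gives
\[\frac n{n-2}\le\nu_n(2|2)_1\le\frac{n-2}{n-4}\qquad(n\ge5).\]
In the two cases studied in detail in \cite{joseph22}, Theorem \ref{th:general} gives $2\le\nu_4(2|2)_1\le3$ and $3\le\nu_5(3|2)_1\le4$. The exact values remain to be found.

\end{document}
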